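\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\RR}{\mathcal R}

\begin{document}
\title{Policy with nonsmooth stochastic hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Riabov and Tsyvinski (2021) compute the drift and diffusion of the stochastic hysteresis elasticity, the first-order response of an optimal policy to a small path-dependent cost. Their theorem needs a cost with several kinds of derivatives and takes the existence of the elasticity as given. We remove differentiability altogether. Subject only to a growth bound, the expected cumulative response has a first-order limit for every lower semicontinuous cost and for every monotone Borel cost. The limit is minus the volatility of the forecast of total damages. We give necessary and sufficient conditions for the elasticity to be a process and to be an It\^o process, with formulas for its level, drift and diffusion that contain no derivative of the cost. For an arbitrary Borel cost we characterize existence of the limit and show that it can fail. Thresholds, tipping points, records and Preisach hysteresis are solved in closed form. At a tipping point the realized response, unlike the expected one, has no limit in probability.
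\end{abstract}

\section{Introduction}

Many of the damages that make policy path-dependent are not smooth. An ice sheet is lost once a threshold is crossed. A loss may depend on the worst level reached so far. A relay switches on at one level and off at another. In such cases the marginal damage is undefined, or it vanishes along almost every path even though the planner clearly reacts to the damage.

Riabov and Tsyvinski (2021), henceforth RT, study a planner who tracks a Brownian motion $w$ and pays a small cost $\epsilon h_t(c)$ that depends on the whole past of the policy $c$. Their main theorem (RT, Theorem 1) gives the drift and diffusion of the elasticity $C$ in the expansion $c^\epsilon=w+\epsilon C+o(\epsilon)$. It rests on three assumptions. The cost has a Fr\'echet derivative made of an atom at the present and a density over the past. The atom has one horizontal and two vertical derivatives in the sense of Dupire. The density is absolutely continuous in time and Malliavin differentiable. The existence of optimal policies and of the expansion is taken as given. We ask what remains true without any of this.

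We begin with a climate tipping point, which shows what kind of answer is possible. Total abatement is of order $\epsilon$, but it is concentrated in a vanishing interval of time, and after division by $\epsilon$ it has no limit in probability. A general theory therefore cannot be about the realized response. We study the expected response over the remaining horizon.

Our main result has two parts. Theorem \ref{thm:exist} shows that this response, divided by $\epsilon$, converges for every lower semicontinuous cost and for every Borel cost that is nondecreasing in the policy. Convexity is not needed, and an optimal policy need not exist. The limit is minus the martingale representation integrand of one random variable, the total damage $G$. In the lower semicontinuous case $G=\int_0^Th_t(w)dt$. Theorem \ref{thm:dyn} gives the dynamics. Whenever the elasticity is a process in $L^p$, it is
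\[
C_t=\lim_{\delta\to0}\delta^{-2}\,\E\big[G\,(w_{t+2\delta}-2w_{t+\delta}+w_t)\,\big|\,\F_t\big].
\]
Its drift and diffusion are given by similar expressions of third order. Boundedness of the second and third order quotients is necessary and sufficient for $C$ to be an It\^o process. This criterion replaces the three assumptions of RT, and it holds for some discontinuous costs.

The tool behind both parts is a first order condition that differentiates the law of the shocks and never the cost. It is exact for every $\epsilon$, so it also describes the optimal policy itself (Theorem \ref{thm:policy}).

One would like the elasticity to exist for every Borel cost. This is false. Theorem \ref{thm:exist} gives the exact condition for existence, and Proposition \ref{prop:counter} gives a cost that violates it.

\subsection*{Literature}

The closest work is RT and its later version by Boerma, Riabov, and Tsyvinski (2023), which allows dependence on past shocks and adds applications to habits, tipping points, robustness and contracting. We know of no earlier result on the elasticity for general costs that are not differentiable in the policy. The link between impulse responses and martingale integrands goes back to the shock elasticities of Borovi\v{c}ka, Hansen, and Scheinkman (2014).

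Our first order condition combines two known ideas. Trading a shift of the Brownian path for a change of measure is the method of Bismut (1981). Fourni\'e, Lasry, Lebuchoux, Lions, and Touzi (1999) used such weights for the sensitivities of discontinuous payoffs. Letting a decision maker act on a misreported shock gives the dynamic envelope formulas of Williams (2011), Pavan, Segal, and Toikka (2014), and Bergemann and Strack (2015). At an exact optimum our condition is an envelope formula of this type. We add an estimate for approximate optima that survives the limit $\epsilon\to0$, and we use it to identify the response of the policy.

Bartl and Wiesel (2023) and Jiang and Ob\l\'oj (2024) expand the value of problems penalized by an adapted transport cost. Their formulas involve derivatives of the payoff. The difference quotients in Theorem \ref{thm:dyn} are those of the semigroup of conditioned shifts of Kurtz (1975). Fractional powers of a small cost, as in Proposition \ref{prop:tip}, are familiar from Dixit (1991). For relays and Preisach operators see Krasnosel'skii and Pokrovskii (1989).

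\section{Environment}

\subsection{Baseline setting}

Let $w$ be the canonical Brownian motion on $[0,T]$, let $(\F_t)$ be its augmented filtration, and write $\E_t=\E[\,\cdot\,|\F_t]$. The norm and inner product of $L^2[0,T]$ are $|\cdot|_2$ and $\langle\cdot,\cdot\rangle$. The space of progressively measurable processes with $\E\int_0^T|X_t|^pdt<\infty$ is $\LL^p$, and $\|\cdot\|$ is the norm of $\LL^2$. Processes that agree $dt\times\PP$-a.e.\ are identified. The letter $K$ denotes constants.

The set $\X$ of admissible paths is either $L^2[0,T]$ or its Borel subset $C[0,T]$. A policy is a process $c\in\LL^2$ with paths in $\X$. Without hysteresis the planner minimizes $\frac12\|c-w\|^2$ and chooses $c=w$.

Every integrable random variable $F$ has a martingale representation
\[
\E_tF=\E F+\int_0^tZ_s[F]\,dw_s,\qquad |Z[F]|_2<\infty\ \text{a.s.}
\]
Thus $Z[F]$ is the volatility of the forecast of $F$. We use two standard facts (Revuz and Yor 1999, Chapters IV and V).
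\begin{itemize}
\item[(Z1)] $|Z[F_n]|_2\to0$ in probability if and only if $\sup_t|\E_tF_n-\E F_n|\to0$ in probability. By Doob's inequality this holds when $F_n\to0$ in $L^1$.
\item[(Z2)] For $1<p\le2$ the linear map $Z:L^p\to\LL^p$ is bounded, by the Doob and Burkholder--Davis--Gundy inequalities. It therefore commutes with Bochner integrals.
\end{itemize}

\subsection{General environment}

Let $h_t(x)$ depend only on the restriction of $x\in\X$ to $[0,t]$, and let $H(x)=\int_0^Th_t(x)dt$ be the total damage. The problem of RT is
\[
\max_c\ \E\int_0^T\Big(-\frac12(c_t-w_t)^2-\epsilon h_t(c)\Big)dt .
\]
After division by $-\epsilon$ it becomes
\begin{equation}\label{eq:problem}
\phi(\epsilon)=\inf_c\E L_\epsilon(c),\qquad L_\epsilon(c)=\frac1{2\epsilon}|c-w|_2^2+H(c).
\end{equation}
The following assumption is in force throughout.

\begin{assumption}\textbf{(Growth)}
The functional $H:\X\to\mathbb R$ is Borel, $\E H(w)<\infty$, and $H(x)\ge-K_0(1+|x|_2^2)$ for some $K_0>0$.
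\end{assumption}

For $\epsilon\le1/(4K_0)$ every policy satisfies
\begin{equation}\label{eq:lower}
L_\epsilon(c)\ge-K_0(1+2|w|_2^2).
\end{equation}
Hence $\phi$ is finite near zero. It increases as $\epsilon\downarrow0$ to a limit $\phi_0\le\E H(w)$. We do not assume that the infimum in \eqref{eq:problem} is attained.

\begin{defn}\textbf{(Near-optimal policies)}
A family $(c^\epsilon)$ is near-optimal if $\eta_\epsilon:=\E L_\epsilon(c^\epsilon)-\phi(\epsilon)=o(\epsilon)$.
\end{defn}

Such families always exist, and they include every family of optimal policies. The tolerance cannot be relaxed to $O(\epsilon)$: for $h=0$ that would admit both $w+\epsilon$ and $w-\epsilon$.

\begin{lem}\label{lem:small}
For a near-optimal family, $\|c^\epsilon-w\|^2=o(\epsilon)$ and $\E H(c^\epsilon)\to\phi_0$.
\end{lem}

\begin{proof}
We use the usual comparison for Moreau envelopes. Trying $c^\epsilon$ in the problem with parameter $\theta\epsilon$ gives
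\begin{equation}\label{eq:compare}
\phi(\theta\epsilon)\le\phi(\epsilon)+\eta_\epsilon+\frac{1-\theta}{2\theta\epsilon}\|c^\epsilon-w\|^2 .
\end{equation}
With $\theta=2$ we get $\|c^\epsilon-w\|^2/(4\epsilon)\le\phi(\epsilon)-\phi(2\epsilon)+\eta_\epsilon\to0$. The second claim follows from $\E L_\epsilon(c^\epsilon)\to\phi_0$.
\end{proof}

\section{Climate externality}\label{sec:climate}

\subsection{Planner's problem with a tipping point}

Let $c_t$ be emissions. The climate tips for good as soon as they exceed a level $a>0$. Thus $\X=L^2[0,T]$ and
\begin{equation}\label{eq:tip}
h_t(x)=1\big\{\operatorname{ess\,sup}_{s\le t}x_s>a\big\}.
\end{equation}
Here the policy causes the tipping, whereas in the tipping example of RT the reference time depends only on the shock. For each $t$, the functional $h_t$ is constant on a uniform neighborhood of almost every Brownian path. A formula built from its derivatives would predict no response at all.

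\subsection{Response of emissions}

Let $\tau$ be the first time $w$ reaches $a$, and put
\[
z(t)=\sqrt{8(T-t)/\pi},\qquad A=z(\tau)1_{\{\tau<T\}},\qquad \xi=3\int_0^{\tau'}b_t^+dt ,
\]
where $b$ is an independent Brownian motion and $\tau'$ is the first time it reaches $1$.

\begin{prop}\label{prop:tip}\textbf{(Tipping point)}
For the functional \eqref{eq:tip},
\[
\phi(\epsilon)=\E H(w)-\tfrac14\,\epsilon^{1/3}\,\E(3A)^{4/3}+o(\epsilon^{1/3}).
\]
For every near-optimal family, the normalized abatement $X^\epsilon=\epsilon^{-1}\int_0^T(w_t-c_t^\epsilon)dt$ converges in law to $A\xi$, and $\E X^\epsilon\to\E A$. However, $X^\epsilon$ has no limit in probability.
\end{prop}

\begin{proof}
In the appendix.
\end{proof}

To leading order, the planner caps emissions at $a$ until the target exceeds $a$ by $(3\epsilon A)^{1/3}$ and then gives up. The amount abated in the meantime depends on fluctuations of $w$ at a vanishing scale. So an expansion $c^\epsilon=w+\epsilon C+o(\epsilon)$ fails even after integration over time. Conditional expectation removes the factor $\xi$, and we show next that this is enough in general.

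\section{General hysteresis functionals}

\subsection{The class $\RR$ of path-dependent functionals}

If $\|c^n-w\|\to0$, then $\liminf\E H(c^n)=\liminf\E L_\epsilon(c^n)\ge\phi(\epsilon)$ for every $\epsilon$. Therefore
\begin{equation}\label{eq:liminf}
\|c^n-w\|\to0\quad\Longrightarrow\quad\liminf_n\E H(c^n)\ge\phi_0 .
\end{equation}
Call a sequence of policies \emph{minimizing} if $\|c^n-w\|\to0$ and $\E H(c^n)\to\phi_0$. By Lemma \ref{lem:small}, a near-optimal family is minimizing along any $\epsilon_n\to0$.

\begin{defn}\textbf{(Class $\RR$)}
The functional $h$ belongs to $\RR$ if $H(c^n)$ converges in $L^1$ for every minimizing sequence. Interlacing two sequences shows that the limit is always the same. We denote it by $G$.
\end{defn}

The variable $G$ is the damage that remains once the planner has used all deviations of negligible cost.

\begin{prop}\label{prop:class}
The class $\RR$ contains $h$ in each of the following cases.
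\begin{itemize}
\item[(a)] $H$ is lower semicontinuous for $|\cdot|_2$ at almost every Brownian path. Then $G=H(w)$.
\item[(b)] $H$ is monotone: $x\le y$ implies $H(x)\le H(y)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $(c^n)$ be minimizing.

(a) The negative part $(H(c^n)-H(w))^-$ tends to zero in probability. It is dominated by $|H(w)|+K_0(1+|c^n|_2^2)$, which is uniformly integrable, so it tends to zero in $L^1$. Since $\lim\E H(c^n)=\phi_0\le\E H(w)$, the positive part tends to zero in $L^1$ as well.

(b) The policies $c^n\wedge c^m$ tend to $w$ as $n,m\to\infty$, and $H(c^n\wedge c^m)\le H(c^n)\wedge H(c^m)$. Hence
\[
\E|H(c^n)-H(c^m)|\le\E H(c^n)+\E H(c^m)-2\,\E H(c^n\wedge c^m).
\]
By \eqref{eq:liminf} the upper limit of the right side is at most zero.
\end{proof}

Case (b) covers every externality in which more emissions never reduce damages, with no continuity requirement.

\subsection{Optimal policy: a first order condition without derivatives}

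Adding a perturbation to $c$ changes the argument of $H$, so it calls for a derivative. We instead keep the policy rule and feed it a distorted shock. The rule then produces the same paths as before, with different probabilities.

\begin{prop}\label{prop:foc}\textbf{(First order condition)}
Let $\phi(\epsilon)>-\infty$. Let $c$ be a policy for which $L=L_\epsilon(c)$ has $\eta:=\E L-\phi(\epsilon)<\infty$. Put
\[
C=\frac{c-w}\epsilon,\qquad R_t=\E_t\int_t^TC_sds,\qquad B=\eta+4\,\E|L|+5T\,\E|C|_2+\frac{T^2}\epsilon .
\]
Then for every $\lambda>0$,
\begin{equation}\label{eq:foc}
\PP\big(|R+Z[L]|_2>\lambda\big)\le\frac{4\sqrt{\eta B}}\lambda .
\end{equation}
In particular, $R=-Z[L]$ if $c$ is optimal.
\end{prop}

\begin{proof}
For $u\in\LL^2$ and $|\nu|\le1$ write
\[
U_t=\int_0^tu_sds,\qquad I_t=\int_0^tu_sdw_s,\qquad\rho=\exp\big(\nu I_T-\tfrac12\nu^2|u|_2^2\big).
\]
Let $\mathcal U$ be the set of $u$ with $|u|_2\le1$ and $\sup_t|I_t|\le1$ a.s.

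\emph{Step 1: distorting the shock.} We claim that for $u\in\mathcal U$,
\begin{equation}\label{eq:shift}
\phi(\epsilon)\le\E\Big[\rho\Big(L+\nu\langle C,U\rangle+\frac{\nu^2}{2\epsilon}|U|_2^2\Big)\Big].
\end{equation}
First let $u$ be a stopped step process. By this we mean that on $(t_i,t_{i+1}]$ it equals a bounded Borel function $u_i$ of the path up to $t_i$, and that it is set to zero once $\int_0^tu_s^2ds$ or $|I_t|$ reaches $2$. Then $U$ and $I$ are defined path by path, and $\rho$ is bounded.

For each path $\omega$ the equation $x=\omega+\nu U(x)$ has exactly one solution $x=\Psi(\omega)$. Indeed, given $x$ on $[0,t_i]$, one adds the known drift $\nu u_i$ to $\omega$ until $t_{i+1}$ or until the stopping rule is triggered. The map $\Psi$ is Borel and non-anticipative. By uniqueness, $\Psi(w-\nu U)=w$.

Choose a version of $c$ that is progressive for the unaugmented filtration. By Girsanov's theorem, $w-\nu U$ is a Brownian motion under $\rho\,d\PP$. So the law of $(c\circ\Psi,w)$ under $\PP$ is the law of $(c,w-\nu U)$ under $\rho\,d\PP$. It follows that $c\circ\Psi$ is a policy and that
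\[
\phi(\epsilon)\le\E L_\epsilon(c\circ\Psi)=\E\Big[\rho\Big(\frac1{2\epsilon}|c-w+\nu U|_2^2+H(c)\Big)\Big].
\]
This is \eqref{eq:shift}.

For general $u\in\mathcal U$, approximate $u$ in $\LL^2$ by step processes and stop them as above. The probability of stopping tends to zero by Doob's inequality. The corresponding $\rho$ and $U$ are uniformly bounded and converge in probability. Since $L$ and $|C|_2$ are integrable, \eqref{eq:shift} passes to the limit.

\emph{Step 2: expanding in $\nu$.} For $u\in\mathcal U$ we have $|U|_2\le T$, $|\rho-1|\le5|\nu|$ and $|\rho-1-\nu I_T|\le4\nu^2$. Also $\E\rho=1$, and $\E\langle C,U\rangle=\E\langle R,u\rangle$ by Fubini's theorem. So \eqref{eq:shift} gives
\[
-\eta\le\nu\,\E\big[LI_T+\langle R,u\rangle\big]+\nu^2B .
\]
Take $\nu=\pm\sqrt{\eta/B}$, or let $\nu\to0$ from both sides if $\eta=0$. We obtain
\begin{equation}\label{eq:weak}
\big|\E[LI_T+\langle R,u\rangle]\big|\le2\sqrt{\eta B}\qquad\text{for all }u\in\mathcal U.
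\end{equation}

\emph{Step 3: choosing $u$.} Let $D=R+Z[L]$. Let $\sigma$ be the first time at which $\int_0^tD_s^2ds=\lambda^2$ or $|\int_0^tD_sdw_s|=\lambda$, capped at $T$. Then $u=\lambda^{-1}D1_{[0,\sigma]}$ lies in $\mathcal U$. Since $R\in\LL^2$, we also have $Z[L]1_{[0,\sigma]}\in\LL^2$. As $I_T$ is bounded and $\F_\sigma$-measurable, It\^o's isometry gives $\E[LI_T]=\E\langle Z[L],u\rangle$. Thus \eqref{eq:weak} reads
\[
\E\int_0^\sigma D_t^2dt\le2\lambda\sqrt{\eta B}.
\]
On the event $\{|D|_2>\lambda\}$ we have $\int_0^\sigma D_t^2dt+(\int_0^\sigma D_tdw_t)^2\ge\lambda^2$. Markov's inequality now yields \eqref{eq:foc}.
\end{proof}

\section{Characterizing the general problem}

\subsection{Stochastic hysteresis elasticity and its dynamics}

\subsubsection{Existence of the elasticity}

For a near-optimal family, define the normalized response and its expected sum over the remaining horizon:
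\[
C^\epsilon=\frac{c^\epsilon-w}\epsilon,\qquad R_t^\epsilon=\E_t\int_t^TC_s^\epsilon ds .
\]

\begin{defn}\textbf{(Elasticity)}
The family has \emph{cumulative elasticity} $R$ if $|R^\epsilon-R|_2\to0$ in probability. If moreover $R_t=\E_t\int_t^TC_sds$ for some $C\in\LL^1$, then $C$ is the \emph{stochastic elasticity}.
\end{defn}

The process $C$ is unique, because $-C$ is the drift of $R$. If the expansion $c^\epsilon=w+\epsilon C+o(\epsilon)$ of RT holds in $\LL^1$, then Doob's inequality shows that $C$ is also the elasticity in our sense.

\begin{thm}\label{thm:exist}\textbf{(Existence of stochastic elasticity)}
Let $(c^\epsilon)$ be any near-optimal family.
\begin{itemize}
\item[(a)] For every $h$, we have $|R^\epsilon+Z[H(c^\epsilon)]|_2\to0$ in probability. The cumulative elasticity exists if and only if the forecasts $\E_tH(c^\epsilon)$ converge in probability, uniformly in $t$.
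\item[(b)] Let $h\in\RR$; in particular, $H$ may be any lower semicontinuous or monotone functional. Then the cumulative elasticity exists, does not depend on the family, and equals
\begin{equation}\label{eq:main}
R=-Z[G].
\end{equation}
\end{itemize}
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:foc} to $c^\epsilon$. By \eqref{eq:lower}, $\E|L_\epsilon(c^\epsilon)|$ is bounded. By Lemma \ref{lem:small}, $\E|C^\epsilon|_2=o(\epsilon^{-1/2})$. Hence $B=O(1/\epsilon)$ and $\eta_\epsilon B\to0$, so $|R^\epsilon+Z[L_\epsilon(c^\epsilon)]|_2\to0$ in probability. Lemma \ref{lem:small} also gives $L_\epsilon(c^\epsilon)-H(c^\epsilon)\to0$ in $L^1$. The first claim now follows from (Z1).

It follows that $R^\epsilon$ is Cauchy in probability exactly when $Z[H(c^\epsilon)]$ is. The means $\E H(c^\epsilon)$ converge, so by (Z1) this happens exactly when the forecasts are Cauchy in probability for the uniform norm. This proves (a). In (b), $H(c^\epsilon)\to G$ in $L^1$, and (Z1) gives \eqref{eq:main}.
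\end{proof}

In words, expected future abatement equals the sensitivity of forecast damages to today's shock.

\subsubsection{Dynamics of the stochastic elasticity}

Set $w_t=w_T$ for $t>T$. For $\delta>0$ let $\Delta w_t=w_{t+\delta}-w_t$, and let $\Delta^2$ and $\Delta^3$ be the iterates of this difference. Define
\begin{equation}\label{eq:quot}
C_t^{[\delta]}=\frac{\E_t[G\,\Delta^2w_t]}{\delta^2},\qquad
\alpha_t^{[\delta]}=\frac{\E_t[G\,\Delta^3w_t]}{\delta^3},\qquad
\beta_t^{[\delta]}=\frac{\E_t[G\,\Delta w_t\,\Delta^2w_{t+\delta}]}{\delta^3},
\end{equation}
where the last two are set to zero for $t>T-3\delta$. We call $C$ an \emph{It\^o process with drift in $\LL^p$} if it has a version on $[0,T)$ with $dC_t=\alpha_tdt+\beta_tdw_t$, where $\alpha\in\LL^p$ and the stochastic integral is a martingale.

\begin{thm}\label{thm:dyn}\textbf{(Dynamics of stochastic elasticity)}
Let $h\in\RR$, and let $G\in L^p$ with $1<p\le2$.
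\begin{itemize}
\item[(a)] The stochastic elasticity $C$ exists in $\LL^p$ if and only if $C^{[\delta]}$ is bounded in $\LL^p$ as $\delta\to0$. In that case $C^{[\delta]}\to C$ in $\LL^p$.
\item[(b)] This process $C$ is an It\^o process with drift in $\LL^p$ if and only if $\alpha^{[\delta]}$ is bounded in $\LL^p$ as $\delta\to0$. In that case
\begin{equation}\label{eq:dyn}
dC_t=\Big(\lim_{\delta\to0}\alpha_t^{[\delta]}\Big)dt+\Big(\lim_{\delta\to0}\beta_t^{[\delta]}\Big)dw_t .
\end{equation}
The first limit holds in $\LL^p$, and the second holds in $\LL^p$ on each $[0,T']$ with $T'<T$.
\item[(c)] If $H$ is monotone, then $-R$ always has a version that is a nonnegative c\`adl\`ag supermartingale on $(0,T)$. Hence $dR_t=d\Lambda_t+\zeta_tdw_t$ for a predictable nonnegative measure $d\Lambda$, and $d\Lambda_t=-C_tdt$ whenever $C$ exists.
\end{itemize}
\end{thm}

\begin{proof}
Extend elements of $\LL^p$ by zero after $T$, and set
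\[
(M_\delta X)_t=\frac1\delta\,\E_t\int_t^{t+\delta}X_sds,\qquad(Q_\delta X)_t=\frac{\E_tX_{t+\delta}-X_t}\delta .
\]
These operators commute. The operator $M_\delta$ is a contraction of $\LL^p$, and $M_\delta X\to X$ by continuity of translations. For $t\le s\le T$,
\begin{equation}\label{eq:tele}
\E_t\int_t^s(Q_\delta X)_rdr=\E_t(M_\delta X)_s-(M_\delta X)_t .
\end{equation}
Let $Z=Z[G]=-R$. The covariation of $\E_tG$ with $w$ gives $\E_t[G\Delta w_t]=\delta(M_\delta Z)_t$. By the tower property,
\[
C^{[\delta]}=Q_\delta M_\delta Z,\qquad\alpha_t^{[\delta]}=(Q_\delta C^{[\delta]})_t,\qquad\beta_t^{[\delta]}=\delta^{-1}\E_t\big[\Delta w_t\,C_{t+\delta}^{[\delta]}\big],
\]
the last two for $t<T-3\delta$.

(a) If $Z_t=-\E_t\int_t^TC_sds$ with $C\in\LL^p$, then $Q_\delta Z=M_\delta C$. So $C^{[\delta]}=M_\delta^2C\to C$. Conversely, if $C^{[\delta]}$ is bounded, it converges weakly to some $C\in\LL^p$ along a sequence $\delta\to0$. By \eqref{eq:tele} with $s=T$,
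\[
\E_t\int_t^TC_r^{[\delta]}dr=-(M_\delta^2Z)_t .
\]
The left side is a bounded linear function of $C^{[\delta]}$, so in the limit $\E_t\int_t^TC_rdr=R_t$.

(b) Let $dC=\alpha\,dt+\beta\,dw$ as in the definition. Then $Q_\delta C=M_\delta\alpha$ before $T-\delta$. So $\alpha^{[\delta]}=M_\delta^3\alpha$ before $T-3\delta$, and $\alpha^{[\delta]}\to\alpha$. The martingale part of $C$ is in $L^p$ at almost every time, so by (Z2) $\beta\in\LL^p$ on each $[0,T']$. Next, $C^{[\delta]}_{t+\delta}=(M_\delta^2C)_{t+\delta}$ is an average of $\E_{t+\delta}C_s$ over $s\in[t+\delta,t+3\delta]$. Hence
\[
C_{t+\delta}^{[\delta]}=C_t+\int_t^{t+\delta}\beta_sdw_s+e_t,\qquad|e_t|\le\E_{t+\delta}\int_t^{t+3\delta}|\alpha_s|ds .
\]
This gives $\beta_t^{[\delta]}=(M_\delta\beta)_t+\delta^{-1}\E_t[\Delta w_t\,e_t]$. The norm of $e$ in $L^p(dt\times\PP)$ is $O(\delta)$. By the conditional H\"older inequality the last term is therefore $O(\delta^{1/2})$ in $\LL^p$. So $\beta^{[\delta]}\to\beta$.

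Conversely, let $\alpha^{[\delta]}$ be bounded. Along some sequence $\delta\to0$ it converges weakly to a process $\alpha$, and $(M_\delta^3C)_t\to C_t$ in $L^p$ for all $t$ in a set of full measure. For $t<s<T$ in this set and small $\delta$, \eqref{eq:tele} gives
\[
\E_t\int_t^s\alpha_r^{[\delta]}dr=\E_t(M_\delta^3C)_s-(M_\delta^3C)_t .
\]
In the limit, $C_t-\int_0^t\alpha_rdr$ is a martingale indexed by that set. It extends to a martingale on $[0,T)$, which is a constant plus a stochastic integral.

(c) For monotone $H$ we have $L_\epsilon(c\wedge w)\le L_\epsilon(c)$, so some near-optimal family has $c^\epsilon\le w$. Each $-R^\epsilon$ is then a nonnegative supermartingale. Along a sequence, $-R_t^\epsilon\to Z_t$ a.s.\ for almost every $t$. By Fatou's lemma, $Z\in\LL^p$ is a nonnegative supermartingale on a set of times of full measure. Its right limits form a c\`adl\`ag supermartingale. They agree with $Z$ on that set, except at the countably many times where the mean jumps. The Doob--Meyer decomposition and its uniqueness give the rest.
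\end{proof}

A linear tax at rate $\epsilon\,d\Lambda_t/dt$ lowers privately chosen emissions by the same amount. So $d\Lambda$ is the first-order Pigouvian tax, which may now be a singular measure.

\subsection{Dynamics of optimal policy}

The proofs of (a) and (b) used only the identity $R=-Z[G]$. At an optimum, Proposition \ref{prop:foc} gives an identity of the same form for each $\epsilon$. This proves the following.

\begin{thm}\label{thm:policy}\textbf{(Optimal policy)}
Let $\epsilon>0$ and $h$ be arbitrary, and let $c$ be optimal. Let $\ell=\frac12|c-w|_2^2+\epsilon H(c)$ be the realized loss. Then
\[
\E_t\int_t^T(w_s-c_s)ds=Z_t[\ell].
\]
Suppose that $\ell\in L^p$ with $1<p\le2$, and form the quotients \eqref{eq:quot} with $\ell$ in place of $G$. Then $c=w+\lim C^{[\delta]}$. The policy is an It\^o process with drift in $\LL^p$ if and only if $\alpha^{[\delta]}$ is bounded in $\LL^p$. Its drift is then $\lim\alpha^{[\delta]}$ and its diffusion coefficient is $1+\lim\beta^{[\delta]}$.
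\end{thm}

Like Theorem 2 of RT, this description is implicit, because $\ell$ depends on $c$. Unlike that theorem, it needs no derivative of $h$ and does not assume that $c$ is an It\^o process.

\section{Examples}

In each example we find the damage $G$, compute $Z[G]$, and read off its drift.

\subsection{Smooth hysteresis}\label{sec:smooth}

Let $\X=C[0,T]$. Let $h_t$ be in the class of RT, so that its Fr\'echet derivative in the direction $v$ is
\[
\partial_{c_t}h_t(x)\,v_t+\int_0^t\delta_sh_t(x)\,v_sds .
\]
To justify differentiation under integrals, suppose that both coefficients are bounded by a polynomial in $\sup_t|x_t|$. Then $H$ has the gradient $\nabla H(x)_t=\partial_{c_t}h_t(x)+\int_t^T\delta_th_s(x)ds$. The Malliavin derivative of $H(w)$ is $D_tH(w)=\int_t^T\nabla H(w)_sds$. The Clark--Ocone formula states that $Z_t[H(w)]=\E_tD_tH(w)$.

If $|\nabla H|_2$ is bounded on $|\cdot|_2$-bounded sets, then $H$ is continuous for $|\cdot|_2$. So $h\in\RR$ and $G=H(w)$. Without this bound, suppose that $c^\epsilon\to w$ uniformly in probability. The proof of Proposition \ref{prop:class}(a) then still gives $H(c^\epsilon)\to H(w)$ in $L^1$. In both cases Theorem \ref{thm:exist} yields
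\[
C_t=-\partial_{c_t}h_t(w)-\E_t\int_t^T\delta_th_s(w)ds .
\]
This is the process that Theorem 1 of RT decomposes under their further smoothness assumptions. When their drift and diffusion are square integrable, they coincide with the limits in \eqref{eq:dyn}, by uniqueness of the decomposition.

\subsection{A temperature threshold}

Let temperature respond to emissions with a delay, $S_t(x)=\int_0^tk(t-s)x_sds$, where $k\in C^1[0,T]$ and $k(0)=0\ne k'(0)$. Let $h_t=1\{S_t>a\}$ with $a>0$. This cost is discontinuous, and its derivatives vanish wherever they exist. We show that the elasticity is nevertheless a nonzero It\^o process.

By Fatou's lemma $H$ is lower semicontinuous, so $G=H(w)$. Put $\kappa(r)=\int_0^rk$ and $V(r)=\int_0^r\kappa^2$, and note that $V(r)\ge r^5/K$. Given $\F_t$, the variable $S_s=S_s(w)=\int_0^s\kappa(s-r)dw_r$ is normal with variance $V(s-t)$. Let $q_t(s)$ be its conditional density at $a$. For $t<s$ this is a martingale in $t$, with
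\[
dq_t(s)=\kappa(s-t)\,\frac{a-\E_tS_s}{V(s-t)}\,q_t(s)\,dw_t .
\]
We have $\E q_t(s)=q_0(s)\le1/a$ and $q_t(s)\le K(s-t)^{-5/2}$. Hence the $L^{3/2}$ norm of $q_t(s)$ is at most $K(s-t)^{-5/6}$. So for bounded $f$ the process $Y_t^f=\int_t^Tf(s-t)q_t(s)ds$ lies in $\LL^{3/2}$. If $f\in C^1$ and $f(0)=0$, Fubini's theorem gives $Y_t^f=\E_t\int_t^TY_r^{f'}dr$.

Since $Z_t[1\{S_s>a\}]=\kappa(s-t)q_t(s)1_{\{t<s\}}$, (Z2) gives $Z[G]=Y^\kappa$. Therefore $C=-Y^k=-\E_t\int_t^TY_r^{k'}dr$. Its drift is $Y^{k'}$. Its diffusion coefficient is $-Z[\int_0^TY_r^{k'}dr]$, which (Z2) computes from $dq_t(s)$. The result is
\begin{align*}
C_t&=-\int_t^Tk(s-t)q_t(s)ds,\\
dC_t&=\Big(\int_t^Tk'(s-t)q_t(s)ds\Big)dt-\Big(\int_t^Tk(s-t)\kappa(s-t)\frac{a-\E_tS_s}{V(s-t)}q_t(s)ds\Big)dw_t .
\end{align*}

\subsection{Tipping points and records}

The essential supremum of a path is the supremum of its averages over intervals, so it is lower semicontinuous. For the tipping point \eqref{eq:tip} we thus have $G=(T-\tau)^+$. By the reflection principle, $\E_tG=g(t,w_t)$ before $\tau$, where
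\begin{equation}\label{eq:g}
g(t,x)=\int_0^{T-t}2\Phi\Big(\frac{x-a}{\sqrt s}\Big)ds,\qquad x\le a,
\end{equation}
and $\Phi$ is the normal distribution function. So $Z_t[G]=g_x(t,w_t)1_{\{t<\tau\}}$. The function $g_x$ is bounded, solves the backward heat equation, vanishes at $T$, and equals $z(t)$ at $x=a$. Hence
\[
R_t=-\E_t\big[A\,1_{\{\tau>t\}}\big].
\]
The tax $d\Lambda$ is a single atom of size $A$ at the tipping time, in agreement with Proposition \ref{prop:tip}.

Now let $\X=C[0,T]$ and $h_t(x)=f(\max_{s\le t}x_s)$. Here $f(y)=\mu((0,y))$ for a measure $\mu$, and $f$ has polynomial growth. This cost is a mixture of tipping points with weights $\mu(da)$, so it is lower semicontinuous. Integrating the last display by (Z2) gives
\[
R_t=-\E_t\int_t^Td\Lambda_s,\qquad d\Lambda_t=\sqrt{8(T-t)/\pi}\;df\Big(\max_{s\le t}w_s\Big).
\]
To first order the planner abates only while a record is being set. Even for smooth nonconstant $f$ the tax is singular, and no process $C$ exists.

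\subsection{Preisach hysteresis}

Let $\X=C[0,T]$. A relay with thresholds $b<a$ starts at $0$. It switches to $1$ when the path is at least $a$ and to $0$ when the path is at most $b$. Let $h_t$ be the integral of these relays against a finite measure $\mu(db,da)$ with bounded support. This functional is monotone, so $h\in\RR$. We claim that
\[
G=H^0(w),\qquad\text{where }H^0(x)=\int_0^Tf(x_t)dt\ \text{ and }\ f(y)=\mu\{a<y\}.
\]
We have $H\ge H^0\ge0$, and $H^0$ is lower semicontinuous. So $\phi_0\ge\E H^0(w)$ by Lemma \ref{lem:small} and Fatou's lemma. Take $b_0$ below all thresholds. Take continuous functions $0\le\chi_n\le1$ that equal $1$ at the times $jT/n$ and have $\int\chi_n\to0$. The policies $c^n=w-\chi_n(w-b_0)^+$ tend to $w$, and they reset every relay at those times. Hence
\[
f(c_t^n)\le h_t(c^n)\le\mu\Big\{a\le\max_{(t-T/n)^+\le s\le t}w_s\Big\}.
\]
The path $w$ spends no time at the countably many jumps of $f$, so $H(c^n)\to H^0(w)$ a.s.\ and boundedly. The sequence is therefore minimizing, and the claim follows.

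If $f$ is continuously differentiable, the computation of Section \ref{sec:smooth} gives $C_t=-f'(w_t)$. Brief cuts erase the memory of the relays, and only the upper thresholds matter. This example shows why $G$ cannot always be replaced by $H(w)$.

\section{Discussion}

\subsection{Can the class $\RR$ be dropped?}

It cannot. A planner may face nearly free but irreversible choices that have the same expected damage in the limit, and the best choice may keep changing as $\epsilon$ falls.

\begin{prop}\label{prop:counter}
There is a functional $h$ that satisfies Assumption 1 and for which no near-optimal family has a cumulative elasticity.
\end{prop}

\begin{proof}
In the appendix.
\end{proof}

\subsection{Convergence of the response itself}

Proposition \ref{prop:tip} shows that $C^\epsilon$ need not converge. Whether it does is decided by the gain from reoptimizing, $\gamma(\epsilon)=(\phi_0-\phi(\epsilon))/\epsilon$.

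\begin{prop}\label{prop:strong}
Let $h\in\RR$ and let $(c^\epsilon)$ be near-optimal. Then $C^\epsilon$ converges weakly in $\LL^2$ if and only if $\gamma$ is bounded near zero. The limit is the elasticity $C$. The expansion $c^\epsilon=w+\epsilon C+o(\epsilon)$ holds in the norm of $\LL^2$ if and only if, in addition, $\gamma(\epsilon)\to\frac12\|C\|^2$.
\end{prop}

\begin{proof}
In the appendix.
\end{proof}

\subsection{Costs that depend on the shocks}

As in Theorem 1 of RT, our cost depends on the path of the policy alone. Formula \eqref{eq:main} does not extend as it stands to costs that also depend directly on $w$. For $h_t=c_t-w_t$ the baseline damage is zero, while $C=-1$. We do not treat such costs.

\section{Conclusion}

The first-order response of a policy to hysteresis is determined by how forecasts of total damages move with the shocks. This holds for every lower semicontinuous or monotone cost that meets the growth bound. For smooth costs it reproduces the elasticity of Riabov and Tsyvinski. For nonsmooth costs it can produce an It\^o process, a singular measure carried by record times, or a single atom at a tipping point.

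\section{Appendix}

\subsection{Proof of Proposition \ref{prop:tip}}

\emph{Reduction to stopping.} Let $y=(w-a)^+$. For a stopping time $\sigma\le T$ put
\[
\bar c^{\,\sigma}=w-y1_{[0,\sigma)},\qquad F(\sigma)=\E\Big[\frac1{2\epsilon}\int_0^\sigma y_t^2dt+T-\sigma\Big].
\]
Then $F(\sigma)\ge\E L_\epsilon(\bar c^{\,\sigma})\ge\phi(\epsilon)$. Given a policy $c$, let $\sigma=\inf\{t:h_t(c)=1\}\wedge T$. Then $H(c)=T-\sigma$, and $c\le a$ a.e.\ before $\sigma$. The path $\bar c^{\,\sigma}$ is the projection of $w$ on the convex set of paths with this bound, so
\[
\E L_\epsilon(c)\ge F(\sigma)+\frac1{2\epsilon}\|c-\bar c^{\,\sigma}\|^2 .
\]
Thus $\phi(\epsilon)=\inf F$. From now on $\sigma$ is the time associated with a near-optimal $c^\epsilon$. It satisfies $F(\sigma)=\phi(\epsilon)+o(\epsilon)$ and $\|c^\epsilon-\bar c^{\,\sigma}\|=o(\epsilon)$. Hence $X^\epsilon-X\to0$ in $L^2$, where $X=\epsilon^{-1}\int_0^\sigma y_tdt$.

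\emph{A bound on $F$.} This paragraph applies to any stopping time $\sigma\le T$. By It\^o's formula,
\begin{equation}\label{eq:moments}
\E\int_0^\sigma1_{\{y_t>0\}}dt=\E y_\sigma^2,\qquad\E\int_0^\sigma y_tdt=\tfrac13\E y_\sigma^3,\qquad\E\int_0^\sigma y_t^2dt=\tfrac16\E y_\sigma^4 .
\end{equation}
Extend \eqref{eq:g} to $x>a$ by $g(t,x)=T-t+z(t)(x-a)$. Then $g$ is $C^1$ for $t<T$, with bounded $g_x$ and bounded, piecewise continuous $g_{xx}$. Also $g_t+\frac12g_{xx}$ equals $0$ below $a$ and $-1-|z'(t)|(x-a)$ above $a$. Since $g(0,0)=\E H(w)$, It\^o's formula gives
\[
\E g(\sigma,w_\sigma)=\E H(w)-e(\sigma),\qquad e(\sigma)=\E\int_0^\sigma\big(1_{\{y_t>0\}}+|z'(t)|y_t\big)dt\ge0 .
\]
Let $n=(\E y_\sigma^4)^{1/4}$. We claim that $e(\sigma)\le Kn^2$. The first term is covered by \eqref{eq:moments}. In the second, for $t\le T-n^2$ use $|z'|\le K/n$ and \eqref{eq:moments}. For later $t$ use $\E[y_t1_{\{t<\sigma\}}]\le\E y_\sigma\le n$, and note that $|z'|$ has integral at most $Kn$ over those times.

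Next, $T-\sigma\ge g(\sigma,w_\sigma)-z(\sigma)y_\sigma$, with equality when $w_\sigma\ge a$ or $\sigma=T$. With $Y=\epsilon^{-1/3}y_\sigma$ we obtain
\begin{equation}\label{eq:F}
\epsilon^{-1/3}\big(F(\sigma)-\E H(w)\big)\ge\E\big[\tfrac1{12}Y^4-z(\sigma)Y\big]-\epsilon^{-1/3}e(\sigma).
\end{equation}
Equality holds if $w_\sigma\ge a$ on $\{\sigma<T\}$.

\emph{The value.} Let $Y_*=(3A)^{1/3}$. For $0<\theta\le1$, let $\sigma_\theta$ be the first time after $\tau$ at which $y=\theta\epsilon^{1/3}Y_*$, capped at $T$. The equality case of \eqref{eq:F} for $\sigma_1$ and bounded convergence give
\[
\limsup_{\epsilon\to0}\epsilon^{-1/3}\big(\phi(\epsilon)-\E H(w)\big)\le-\tfrac14\E Y_*^4 .
\]
Now take the near-optimal $\sigma$. If $Y>0$ then $\sigma>\tau$, so $z(\sigma)Y\le AY$. Moreover
\[
\tfrac1{12}Y^4-AY+\tfrac14Y_*^4=\tfrac1{12}(Y-Y_*)^2(Y^2+2YY_*+3Y_*^2)\ge\tfrac1{12}(Y-Y_*)^4 .
\]
So the right side of \eqref{eq:F} is at least
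\[
-\tfrac14\E Y_*^4+\tfrac1{12}\E(Y-Y_*)^4-K\epsilon^{1/3}(\E Y^4)^{1/2}.
\]
Comparison with the upper bound shows first that $\E Y^4$ is bounded, and then that $Y\to Y_*$ in $L^4$. It also gives the expansion of $\phi$.

\emph{The abatement.} By \eqref{eq:moments}, $\E X=\frac13\E Y^3\to\E A$. The same identity for $b$, stopped at $\tau'\wedge m$ with $m\to\infty$, gives $\E\xi=1$. Since $\xi\le3\tau'$, the variable $\xi$ is arbitrarily small with positive probability. So it is not constant.

Let $X_\theta=\epsilon^{-1}\int_0^{\sigma_\theta}y_tdt$, and continue $w$ past $T$ as a Brownian motion. On $\{\tau<T\}$, the strong Markov property and scaling give variables $\xi_{\epsilon,\theta}$, distributed as $\xi$ conditionally on $\F_\tau$, such that
\[
X_\theta\le\theta^3A\,\xi_{\epsilon,\theta},\qquad\text{with equality if }\sigma_\theta<T .
\]
Hence $X_\theta$ is uniformly integrable, $\E X_\theta\to\theta^3\E A$, and $X_1\to A\xi$ in law. For $\theta<1$ the convergence $Y\to Y_*$ implies $\PP(X<X_\theta)\to0$. Therefore $\E|X-X_\theta|\to(1-\theta^3)\E A$. Since $X_1\ge X_\theta$, the quantity $\E|X_1-X_\theta|$ has the same limit. Letting $\theta\uparrow1$ gives $\E|X-X_1|\to0$. So $X^\epsilon\to A\xi$ in law.

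Suppose that $X^\epsilon$ converged in probability. Then so would $\xi_{\epsilon,1}$ on $\{\tau<T\}$. As $\sigma_1\to\tau$ there, the limit would be measurable with respect to $\F_{\tau+}=\F_\tau$. But its conditional law given $\F_\tau$ would be the nondegenerate law of $\xi$. This is a contradiction.\qed

\subsection{Proof of Proposition \ref{prop:counter}}

Let $T=2$, $\X=L^2[0,2]$, $k=1_{(1,3/2]}-1_{(3/2,2]}$ and $b_n=1/n!$. Times $t_n\in(0,1]$ are chosen below. Put $N(x)=n$ if $x=n$ a.e.\ on $[0,t_n]$. This holds for at most one $n\ge1$, and we put $N(x)=0$ if there is none. Define
\[
h_t(x)=-b_{N(x)}+(-1)^{N(x)}k_tx_t\quad\text{if }t>1\text{ and }N(x)\ge1,
\]
and $h_t(x)=0$ otherwise. Assumption 1 holds because $|H(x)|\le1+|x|_2$.

Let $\kappa_m=\frac12\int_0^{t_m}(m-w_t)^2dt$, which is positive a.s. Given $t_1,\dots,t_{n-1}$, choose $\epsilon_n\le b_n/n$ so small that
\[
\sum_{m<n}\E(b_m-\kappa_m/\epsilon_n)^+\le b_n/n .
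\]
Then choose $t_n$ so small that $\E\kappa_n\le\epsilon_nb_n/n$. The policy that equals $n$ on $[0,t_n]$ and $w$ afterwards shows that $\phi(\epsilon_n)\le-b_n+b_n/n$.

For any policy $c$, the variable $N=N(c)$ is $\F_1$-measurable, and $\E_1\langle k,w\rangle=0$. Also
\[
\frac1{2\epsilon}\int_1^2(c_t-w_t)^2dt\pm\langle k,c-w\rangle\ge-\frac\epsilon2 .
\]
Separating the cases $N=n$, $N<n$ and $N>n$, we find
\[
\E L_{\epsilon_n}(c)\ge-b_n\PP(N=n)-\frac{b_n}n-b_{n+1}-\frac{\epsilon_n}2\ge-b_n\PP(N=n)-\frac{3b_n}n .
\]
A near-optimal family must therefore have $\PP(N(c^{\epsilon_n})=n)\to1$. Together with $\|c^{\epsilon_n}-w\|\to0$, this gives $H(c^{\epsilon_n})-(-1)^n\langle k,w\rangle\to0$ in $L^1$. So the forecasts do not converge, and Theorem \ref{thm:exist}(a) applies.\qed

\subsection{Proof of Proposition \ref{prop:strong}}

For fixed $\theta$, inequality \eqref{eq:compare} reads
\begin{equation}\label{eq:gamma}
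\gamma(\epsilon)-\theta\gamma(\theta\epsilon)\le\frac{1-\theta}{2\theta}\|C^\epsilon\|^2+o(1).
\end{equation}
Taking $\theta=2$ shows that $C^\epsilon$ is bounded if $\gamma$ is. If $\gamma\to\gamma_0$, then letting $\theta\downarrow1$ gives $\limsup\|C^\epsilon\|^2\le2\gamma_0$.

For $\theta<1$, sum \eqref{eq:gamma} over the points $\theta^j\epsilon$, $j\ge0$, with weights $\theta^j$. For $\theta>1$, do the same over $j\le-1$. Both sums telescope, and the boundary terms vanish because $\epsilon\gamma(\epsilon)\to0$. Letting $\epsilon\to0$ and then $\theta\to1$ yields
\[
\liminf\|C^\epsilon\|^2\le2\liminf\gamma\le2\limsup\gamma\le\limsup\|C^\epsilon\|^2 .
\]
So $\gamma$ is bounded near zero exactly when $C^\epsilon$ is, and boundedness is necessary for weak convergence. If $C^\epsilon$ is bounded, Theorem \ref{thm:exist} shows that every weak limit point $C$ satisfies $\E_t\int_t^TC_sds=R_t$. This determines $C$, so the whole family converges weakly. Convergence in norm is then equivalent to $\limsup\|C^\epsilon\|\le\|C\|$. By the inequalities above, this is equivalent to $\gamma\to\frac12\|C\|^2$.\qed

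\section*{References}

\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Bartl, Daniel, and Johannes Wiesel. ``Sensitivity of multiperiod optimization problems with respect to the adapted Wasserstein distance.'' SIAM Journal on Financial Mathematics 14, no. 2 (2023): 704--720.

Bergemann, Dirk, and Philipp Strack. ``Dynamic revenue maximization: A continuous time approach.'' Journal of Economic Theory 159 (2015): 819--853.

Bismut, Jean-Michel. ``Martingales, the Malliavin calculus and hypoellipticity under general H\"ormander's conditions.'' Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete 56 (1981): 469--505.

Boerma, Job, Georgii Riabov, and Aleh Tsyvinski. ``Policy with stochastic hysteresis.'' Cowles Foundation Discussion Paper 2382 (2023).

Borovi\v{c}ka, Jaroslav, Lars Peter Hansen, and Jos\'e A. Scheinkman. ``Shock elasticities and impulse responses.'' Mathematics and Financial Economics 8, no. 4 (2014): 333--354.

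Dixit, Avinash. ``Analytical approximations in models of hysteresis.'' Review of Economic Studies 58, no. 1 (1991): 141--151.

Fourni\'e, Eric, Jean-Michel Lasry, J\'er\^ome Lebuchoux, Pierre-Louis Lions, and Nizar Touzi. ``Applications of Malliavin calculus to Monte Carlo methods in finance.'' Finance and Stochastics 3, no. 4 (1999): 391--412.

Jiang, Yifan, and Jan Ob\l\'oj. ``Sensitivity of causal distributionally robust optimization.'' arXiv:2408.17109 (2024).

Krasnosel'skii, Mark A., and Aleksei V. Pokrovskii. Systems with hysteresis. Springer, 1989.

Kurtz, Thomas G. ``Semigroups of conditioned shifts and approximation of Markov processes.'' Annals of Probability 3, no. 4 (1975): 618--642.

Pavan, Alessandro, Ilya Segal, and Juuso Toikka. ``Dynamic mechanism design: A Myersonian approach.'' Econometrica 82, no. 2 (2014): 601--653.

Revuz, Daniel, and Marc Yor. Continuous martingales and Brownian motion. Third edition. Springer, 1999.

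Riabov, Georgii, and Aleh Tsyvinski. ``Policy with stochastic hysteresis.'' arXiv:2104.10225; NBER Working Paper 28712 (2021).

Williams, Noah. ``Persistent private information.'' Econometrica 79, no. 4 (2011): 1233--1275.

\end{document}
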